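\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\whp}{w.h.p.}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathbf{G}}
\DeclareMathOperator{\wsat}{wsat}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\title{Is simple connectivity enough for a tree\\ to activate the random graph?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanning tree activates a graph $G$ if the other edges of $G$ can be added one at a time so that each of them closes a triangle. Cohen Antonir, Peled, Shapira, Tyomkyn and Zhukovskii observed that the clique complex of such a graph is simply connected, and deduced that the threshold for $G_{n,p}$ to have an activating tree is $n^{-1/3+o(1)}$. They asked whether activation and simple connectivity have the same hitting time, and proposed $n^{-1/3}$ as the sharp threshold for activation.

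We prove that the two hitting times differ by a constant factor. There is $\lambda_0>4/27$ such that, with high probability, no tree of any diameter activates $G_{n,p}$ when $np^3\le\lambda_0$, although the clique complex is simply connected once $np^3\ge 4/27+\eps$. We also find an activating tree when $np^3\ge 1/2+\eps$, which disproves the proposed value of the threshold.

Our lower bound holds in a range where the fundamental group is trivial. It rests on a local-to-global principle for subcomplexes of linear size, and on an enumeration of collapsible complexes that loses nothing in the exponential growth rate of their planar parts.
\end{abstract}

\section{Introduction}

Given graphs $F$ and $G$, a spanning subgraph $H\subseteq G$ is \emph{weakly $F$-saturated} in $G$ if the missing edges can be restored one by one, each completing a new copy of $F$. This form of bootstrap percolation goes back to Bollob\'as~\cite{Bol}. The least number of edges in such an $H$ is denoted by $\wsat(G,F)$. A lower bound on this number has to rule out all processes at once, and is usually proved by finding an invariant that no step can change. For cliques, the invariant is linear algebraic~\cite{Alon,Frankl,Kalai}. Cohen Antonir, Peled, Shapira, Tyomkyn and Zhukovskii~\cite{CPSTZ} recently introduced a topological one, the fundamental group. Here we prove a lower bound in a range where this group carries no information.

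We take $F=K_3$, and say that $H$ \emph{activates} $G$ if it is weakly $K_3$-saturated in $G$. A connected graph on $n$ vertices has $\wsat(G,K_3)\ge n-1$, with equality exactly when some spanning tree activates it.

\paragraph{Random graphs.}
Kor\'andi and Sudakov~\cite{KS} proved that, for constant $p$, a tree activates $\G\sim G_{n,p}$ with high probability (\whp), and asked how small $p$ can be. Bidgoli, Mohammadian, Tayfeh-Rezaie and Zhukovskii~\cite{BMTZ} placed the threshold between $n^{-1/2}$ and $n^{-1/3}$, up to logarithmic factors.

The exponent was found in~\cite{CPSTZ}. If a tree activates $G$, then the clique complex $X(G)$ is simply connected. By a theorem of Babson~\cite{Bab} and of Costa, Farber and Horak~\cite{CFH}, this fails \whp\ for $p\le n^{-1/3-\eps}$. The authors of~\cite{CPSTZ} also constructed an activating tree for $np^3\ge1+\eps$, and excluded trees of diameter at most $n^{1/18-\eps}$ for $np^3\le 2^{-7}-\eps$. They asked whether the restriction on the diameter can be lifted, and raised the following question about the reach of the topological method.

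\begin{problem}[\cite{CPSTZ}, Section 6.3]\label{prob}
In the random graph process, does an activating tree appear at the moment when the clique complex becomes simply connected?
\end{problem}

They expected a negative answer, and suggested that the sharp threshold for activation is $np^3=1$. We confirm the first prediction and disprove the second.

\subsection{New results}

\begin{theorem}\label{th:main}
There is an absolute constant $\lambda_0>4/27$ for which the following holds. Let $\eps>0$ and $\G\sim G_{n,p}$.
\begin{enumerate}
\item If $np^3\ge 1/2+\eps$, then \whp\ a tree of diameter at most $4$ activates $\G$.
\item If $np^3\le\lambda_0$, then \whp\ no tree activates $\G$.
\end{enumerate}
\end{theorem}

The second part is our main result, and its point is the strict inequality $\lambda_0>4/27$. To explain why, we adapt to clique complexes an argument that Luria and Peled~\cite{LP} gave for Linial--Meshulam complexes.

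\begin{proposition}\label{prop:sc}
If $\eps>0$ and $np^3\ge4/27+\eps$, then \whp\ $X(\G)$ is simply connected.
\end{proposition}

Let $\tau_{\rm sc}$ be the first time at which the clique complex of the random graph process is connected and simply connected. Let $\tau_{\rm act}$ be the first time at which there is an activating spanning tree. We obtain the following answer to Problem~\ref{prob}.

\begin{corollary}\label{cor}
If $np^3$ is a constant in $(4/27,\lambda_0]$, then \whp\ $X(\G)$ is simply connected and $\wsat(\G,K_3)>n-1$. Moreover, there is an absolute constant $\eta>0$ such that \whp\ $\tau_{\rm act}\ge(1+\eta)\tau_{\rm sc}$.
\end{corollary}

In particular, no obstruction to simple connectivity can locate the activation threshold to within a factor $1+o(1)$. We do not determine the threshold constant itself, and the gap $\lambda_0-4/27$ given by our proof is very small.

\subsection{Methodology: vertices as a limited resource}

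Let $np^3=(1+\eps)4/27$. A typical short cycle of $\G$ bounds a disc, but this disc needs about $\eps^{-1}\ln n$ vertices. A typical family of $\delta n/\ln n$ cycles therefore needs about $\delta n/\eps$ vertices, which is far more than $n$ when $\eps\ll\delta$. This is no obstacle to contracting the cycles, since different discs may share vertices.

The triangles of an activation process, however, form a collapsible complex. Sharing a vertex creates a loop, and this complex has to fill the loop too. That produces branching, meaning edges that lie in three or more triangles. We show that branching is too unlikely for the small gain $(1+\eps)^{O(n)}$ to pay for it.

\paragraph{Counting.}
We cut a subcomplex along its free and branching edges into planar pieces. The way the pieces meet is encoded along a collapsing order, in the spirit of the activation diagrams of~\cite{CPSTZ}. Since our subcomplexes have linear size, we weight each choice by the degrees involved, and a spectral estimate turns these weights into a large gain for each unit of branching. The estimate fails for stars at vertices of very high degree. We undo that kind of branching before counting, by a move similar to the unfolding of Louder and Wilton~\cite{LW}.

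\paragraph{From local to global.}
As in~\cite{CPSTZ}, which follows Gromov~\cite{Gromov}, we then run an induction along the process. Our hypothesis is that every graph of small `cost' can be contracted with $O(n)$ triangles. To carry it forward we fill loops gradually, and show that the amount of branching never gets large. This needs shortcuts across long cycles, which in~\cite{CPSTZ} come from the diameter of the tree. We obtain them from the rectangle inequality (see~\cite{Bow}), which holds in every simply connected complex.

\subsection{Related work: random $2$-complexes}

In the Linial--Meshulam complex, Babson, Hoffman and Kahle~\cite{BHK} showed that the threshold for simple connectivity is $n^{-1/2+o(1)}$. Kor\'andi, Peled and Sudakov~\cite{KPS} proved that activation from a star has the sharp threshold $np^2=1/4$. Luria and Peled~\cite{LP} proved simple connectivity for $np^2\ge27/256+\eps$. Thus stars were known to fall behind simple connectivity in that model. The difficulty in Theorem~\ref{th:main} is that the tree is arbitrary and is chosen after the graph has been revealed. This freedom matters a great deal: a fixed tree of bounded degree needs $p$ of order at least $(\ln n)^{-1/2}$, by a result of Gravner and Kolesnik~\cite{GK}.

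\subsection{Organisation}

Section~\ref{sc:pre} collects facts on triangulations and random graphs. Section~\ref{sc:one} proves the first part of Theorem~\ref{th:main}, and Section~\ref{sc:sc} proves Proposition~\ref{prop:sc}. The second part of Theorem~\ref{th:main} and Corollary~\ref{cor} are proved in Section~\ref{sc:zero}. We end with open questions in Section~\ref{sc:end}. Throughout, $\lambda:=np^3$, and $C$ denotes an absolute constant that may change from line to line. We write $x_+=\max(x,0)$ and $\ln_+x=(\ln x)_+$.

\section{Preliminaries}\label{sc:pre}

\subsection{Triangulations}

A \emph{triangulation} is a simple plane graph whose faces are all triangles, rooted at a directed edge. Let $t_u$ be the number of triangulations with $u+3$ vertices, let $\Psi(x)=\sum_u t_ux^u$, and let $x_c=27/256$. Tutte~\cite{Tutte} proved that
\begin{equation}\label{eq:tutte}
t_u=\Theta(u^{-5/2}x_c^{-u}),\qquad \Psi(x_c)=32/27,
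\end{equation}
and that $\Theta(u^{-5/2}(27/4)^u)$ of these triangulations have no separating triangle. Note that $x_c\Psi(x_c)^2=4/27$. We also use that there are at most $C^m$ rooted plane maps with $m$ edges~\cite{Tutte2}.

\begin{definition}[Piece]
A \emph{piece} is a connected triangulated surface of genus zero with non-empty boundary. It has no loops, and two edges have the same ends only if they form a boundary component of length two, called a \emph{slit}. Boundary edges are called \emph{sides}, and each boundary component has a directed root side. One component, of length at least three, is called \emph{outer}, and the others are \emph{holes}. A piece is \emph{reduced} if every $3$-cycle that bounds a disc in it bounds a face.
\end{definition}

We write $u$, $b$ and $j$ for the numbers of interior vertices, sides and holes. By Euler's formula, a piece has
\begin{equation}\label{eq:euler}
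2u+b-2(1-j)\ \text{ faces}\qquad\text{and}\qquad 3u+b-3(1-j)\ \text{ interior edges}.
\end{equation}
To \emph{close} a piece, identify the two sides of each slit and cone off every other boundary component. This gives a triangulation with at most $u+2b$ vertices, rooted at the outer root side. The piece can be recovered by marking one edge for each hole, in one of at most eight ways.

\begin{lemma}\label{lem:reduced}
For every $0<z\le1$,
\[
\sum_{P\ \mathrm{reduced}}(4/27)^{u}\,e^{-Czu}\,z^{j}\,C^{-b}\le1 .
\]
\end{lemma}

\begin{proof}
Give each mark weight $z$. The markings of a triangulation with $v$ vertices have total weight at most $(1+8z)^{3v}\le e^{24zv}$. For $x=x_ce^{-24z}$, the sum of $x^uz^jC^{-b}$ over all pieces is therefore at most $x_c^3\Psi(x_c)<1$.

Insert an arbitrary triangulation into each face of a reduced piece. The result determines all the choices, since the original faces are its maximal discs bounded by $3$-cycles. A piece has at least $2u$ faces, so the sum of $(x\Psi(x)^2)^uz^jC^{-b}$ over reduced pieces is at most $1$. Finally, $\Psi'(x_c)$ is finite by~\eqref{eq:tutte}, so $x\Psi(x)^2\ge(4/27)e^{-Cz}$.
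\end{proof}

A vertex set is \emph{dominating} if every vertex outside it has a neighbour in it. The next lemma shows that pieces with a small dominating set have growth rate below $27/4$, even if they are not reduced.

\begin{lemma}\label{lem:dominated}
We have $\sum 6^{-u}C^{-|A|}\le1$, where the sum is over all pieces $P$ and all dominating sets $A\subseteq V(P)$ that contain the boundary vertices.
\end{lemma}

\begin{proof}
Close the piece, obtaining a triangulation $T$, and add the cone vertices to $A$. Extend this set to a connected dominating set $A'$, at most three times as large. There are at most $C^{|A|}$ choices for the plane map $T[A']$, the marks and the subset $A$. The faces of $T[A']$ have total length $O(|A|)$. So it suffices to show that the ways of filling a face of length $k$ have total weight at most $C^k$, where each new vertex has weight $1/6$.

Suppose the face contains $v\ge1$ vertices of $T$. It has no chords, and each of these vertices is adjacent to its boundary. Hence they induce a connected outerplane graph $O$ whose bounded faces are triangles. The outer walk of $O$ has length at most $2v$. Given $O$, rooted at a suitable corner, there are at most $\binom{k+2v}{k}$ ways to triangulate the annulus around it.

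Call a block of $O$ a leaf if no further block hangs from it. If $O$ has more than one block, the cut vertex of a leaf sends an edge to the boundary on each side of the leaf. As $T$ is simple, these two edges have different ends, so they enclose a boundary edge. Different leaves enclose different boundary edges. Thus $O$ has at most $k$ leaves.

Give weight $1/5$ to each non-root vertex and weight $1/10$ to each leaf. Blocks are edges or triangulated polygons, so their generating function by non-root vertices is $\beta(y)=(1-\sqrt{1-4y})/2$. The total weight $M$ of rooted graphs $O$ with at least one block is the least solution of
\[
M=\frac{N}{1-N},\qquad N=\beta\Big(\frac{1+M}{5}\Big)-\frac9{10}\,\beta\Big(\frac15\Big).
\]
Substituting $M=1/8$ gives $N<0.1$ and $N/(1-N)<1/8$, so $M\le1/8$. Hence there are at most $5^v10^k$ choices for $O$. The lemma follows, since $\sum_v\binom{k+2v}{k}(5/6)^v10^k\le C^k$.
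\end{proof}

\subsection{Random graphs}

In this subsection $\lambda\in[0.1,1]$ is a constant. The Chernoff bound and the union bound show that \whp:
\begin{enumerate}[label=\textbf{(G\arabic*)}]
\item\label{G1} all degrees are $(1+o(1))np$, any two vertices have $(1+o(1))np^2$ common neighbours, and any three have at most $\ln n$;
\item\label{G2} any vertex sets with $|X|\le|Y|$ are joined by at most $C\big(p|X||Y|+|Y|\ln(en/|Y|)\big)$ edges.
\end{enumerate}
Let $\|S\|$ denote the spectral norm of the adjacency matrix of a graph $S$. The following proof uses the light and heavy pairs of Kahn and Szemer\'edi~\cite{FKS}.

\begin{lemma}\label{lem:spectral}
Assume \ref{G1} and \ref{G2}, and fix $0<\beta<1$. If $S\subseteq\G$ has at most $\beta n$ edges and maximum degree at most $\beta np$, then $\|S\|\le C\beta^{1/8}/p$.
\end{lemma}

\begin{proof}
Let $f\ge0$ be a unit vector supported on the at most $2\beta n$ non-isolated vertices of $S$. We bound $\sum_{xy\in S}f_xf_y$, using $np\le p^{-2}$. Put $\theta=\beta^{-1/8}p^{1/2}$ and $\tau=\beta^{-1/2}p^2$.

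At most $\beta^{1/4}/p$ vertices have $f_x>\theta$. By \ref{G1}, the Gram matrix of their adjacency rows has row sums at most $3\beta^{1/4}np$. So the edges meeting these vertices contribute $O(\beta^{1/8}/p)$. The edges with $f_xf_y\le\tau$ contribute at most $\beta n\tau\le\beta^{1/2}/p$.

For the other edges, let $\theta_i=2^{-i}\theta$ and $X_i=\{x:\theta_i/2<f_x\le\theta_i\}$. Apply \ref{G2} to each pair $X_i,X_j$ with $\theta_i\theta_j>\tau$. The first terms contribute at most
\[
\frac{Cp}{\tau}\sum_{i,j}\theta_i^2\theta_j^2|X_i||X_j|=O(\beta^{1/2}/p).
\]
Since $s\ln(en/s)\le Cs^{3/4}n^{1/4}$, the second terms contribute $O(\theta n^{1/4}\sum_j\theta_j|X_j|^{3/4})$. As $|X_j|\le\min(4\theta_j^{-2},2\beta n)$, the last sum is $O((\beta n)^{1/4})$. This gives $O(\beta^{1/8}/p)$ again.
\end{proof}

Having an activating tree is not a monotone property, but the next lemma lets us treat it as one.

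\begin{lemma}\label{lem:monotone}
Couple the graphs $\G_q\sim G_{n,q}$ in the usual increasing way. W.h.p., for all $q\le p$, every spanning tree that activates $\G_q$ also activates $\G_p$.
\end{lemma}

\begin{proof}
Let $q_0=n^{-1/2}$. W.h.p.\ $\G_{2/n}$ is disconnected and contains a cycle of length at least $\ln n$. A second moment calculation shows that \whp\ some edge of this cycle lies in no triangle of $\G_{q_0}$. So for every $q\le q_0$ the complex $X(\G_q)$ is disconnected or not simply connected, and no tree activates $\G_q$.

It remains to show that $\G_{q_0}$ activates $\G_p$. Fix vertices $u,u'$ and expose their neighbourhoods $N,N'$ in $\G_{q_0}$. Each other vertex $x$, independently with probability $\Omega(p^2)$, is adjacent to $u$ and $u'$ in $\G_p$ and has $\G_{q_0}$-neighbours in both $N$ and $N'$. W.h.p.\ such an $x$ exists for every pair. We may then activate $xu$ and $xu'$, and afterwards $uu'$ if it is an edge.
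\end{proof}

\section{Proof of Theorem~\ref{th:main}, part 1}\label{sc:one}

We may assume that $\lambda\in(1/2,1]$ is constant, because a graph of diameter two activates every graph that contains it on the same vertex set. The gain over~\cite{CPSTZ} comes from edges between two fully activated neighbourhoods. Such an edge passes activation on through both of its ends.

Choose $\xi>0$ with $\bar\lambda:=(1-\xi)\lambda>1/2$. Fix a set $U$ of $\lfloor\xi n\rfloor$ vertices and a vertex $r\notin U$. Let $A_0=N(r)\setminus U$, choose $v_1,\dots,v_k\in A_0$ with $k=\lceil\ln^9n\rceil$, and let $A=A_0\setminus\{v_1,\dots,v_k\}$. Let $B_i$ be the set of neighbours of $v_i$ outside $U\cup A_0\cup\{r\}\cup B_1\cup\dots\cup B_{i-1}$, and put $B=\bigcup_i B_i$. Expose the edges inside $A$ and inside each $B_i$. W.h.p.\ each of these graphs has $(1-\xi+o(1))np$ vertices, degrees $(1+o(1))\bar\lambda/p$ and codegrees at most $\ln n$.

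The tree joins $r$ to $A_0$, joins $v_i$ to $B_i$, and joins every other vertex to one of its neighbours in $A$. It has diameter at most $4$. Call an edge \emph{active} if the tree activates it. All edges inside $A_0$ and inside each $B_i$ are active. If $x\in A$ is adjacent to $v_i$, then all edges from $x$ to $B_i$ are active too.

\begin{claim}\label{cl:pairs}
W.h.p.\ any two vertices $a,a'\in A$ are joined by active edges to at least $\ln^4n$ common vertices of $B$. Only edges outside $U$ are needed for this.
\end{claim}

\begin{proof}
Fix $i$ and expose the edges from $\{a,a'\}$ to $B_i$. With probability $\Omega(1)$ there is a common neighbour $b$. Call two edges between $A$ and $B_i$ \emph{linked} if they form a triangle with an edge inside $A$ or $B_i$. Let $\mathcal E_a$ be the event that a chain of linked edges leads from $ab$ to an edge whose end in $A$ is adjacent to $v_i$, with all edges after the first avoiding $\{a,a'\}$. On this event $ab$ is active.

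Explore from $ab$ until $s=\lfloor n^{1/3}/\ln^2n\rfloor$ edges have been found. To process an edge $xy$ with $x\in A$, test pairs $x'y$ with $x'\in N(x)\cap A$, and equally many pairs $xy'$ with $y'\in N(y)\cap B_i$. For the first edge, test only pairs of the first kind. Use only untested pairs whose new vertex is not $a'$ and lies in no edge found so far. By the codegree bound, this excludes only $O(s\ln n)=o(1/p)$ candidates.

After the first step, the exploration is thus a branching process with mean $2\bar\lambda-o(1)>1$. With probability $\Omega(1)$ it reaches at least $s/3$ new vertices of $A$. Their edges to $v_i$ are unexposed, so $\mathbb P(\mathcal E_a)=\Omega(sp)=\Omega(\ln^{-2}n)$.

The events $\mathcal E_a$ and $\mathcal E_{a'}$ are increasing. By Harris's inequality, both hold with probability $\Omega(\ln^{-4}n)$. Different indices $i$ use disjoint sets of edges, so the Chernoff bound and the union bound give the claim.
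\end{proof}

Fix $u\in U$ and expose $S=N(u)\cap A$, which has size $\Theta(1/p)$. By \ref{G1}, each vertex of $B$ has at most $\ln n$ neighbours in $S$. Split $S$ into two parts, the smaller of size $m\ge1$. By Claim~\ref{cl:pairs}, there are $\Omega(mp^{-1}\ln^2n)$ vertices of $B$ with active edges to both parts. The probability that none of them is adjacent to $u$ is $\exp(-\Omega(m\ln^2n))$. By the union bound, \whp\ $u$ has such a neighbour for every $u$ and every splitting. Activation therefore spreads from the tree edge at $u$ to all edges between $u$ and $A$.

Next let $u,u'\in U$. Given their neighbourhoods in $A$, each other $x\in U$ has probability $\Omega(p^2)$ of being adjacent to $u$ and $u'$ and of sharing a neighbour in $A$ with each of them. As in~\cite{CPSTZ}, such an $x$ exists \whp\ for all pairs, and so all edges inside $U$ are active.

Finally, \whp\ any two vertices have a common neighbour in $U$, and $\G[N(y)\cap U]$ is connected for every $y$. Hence, if all edges from $x$ to $U$ are active and $xy$ is active, then all edges from $y$ to $U$ are active. Moving along the tree, we see that this holds for every vertex. Each remaining edge forms a triangle with a vertex of $U$. \qed

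\section{Proof of Proposition~\ref{prop:sc}}\label{sc:sc}

We follow the method of Luria and Peled~\cite{LP}, with triangulations that have no separating triangle. We show that \whp\ every cyclic sequence of five vertices bounds a triangulated disc whose interior edges lie in $\G$. This property is monotone, so we may take $\lambda\in(4/27,1]$ constant. It implies the proposition: by \ref{G1}, the fundamental group is generated by cycles of length at most five, and each $4$-cycle is homotopic to a $5$-cycle.

Subdivide each face of the icosahedron regularly into $10^6$ triangles and delete a vertex of degree five. In the resulting triangulated pentagon, every triangle is a face, and every cycle of length at most five other than the boundary encloses at most one vertex. Choose three edges at distance at least $100$ from each other and from the boundary.

A \emph{gadget} is obtained by deleting the root edge from a triangulation with $k_0+4$ vertices and no separating triangle, where $k_0=\lceil\ln^2n\rceil$. It is a chordless triangulated quadrilateral. Delete the three chosen edges and glue in three gadgets. Let $\mathcal F$ be the resulting family of pentagons. Each has $k=3k_0+O(1)$ interior vertices and $3k+2$ interior edges, and Tutte's count gives $|\mathcal F|\ge(27/4)^kk^{-O(1)}$.

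Every triangle in a member of $\mathcal F$ is a face. Gadgets do not shorten distances, so a short cycle that meets a gadget stays in a small disc around it. Hence a cycle of length at most five, other than the boundary, encloses interior vertices of at most one gadget.

Fix the five boundary vertices, and let $\mathcal D$ be the set of copies of members of $\mathcal F$ in $K_n$ with this boundary. For a non-empty edge set $J$, let $q(J)$ be the proportion of copies whose interior edges include $J$. By Janson's inequality~\cite[Theorem 2.18]{JLR}, the probability that no copy appears is at most $e^{-1/\Gamma}$, where
\[
\Gamma=\sum_Jq(J)^2p^{-|J|}.
\]

Suppose that $J$ lies in a copy $D$ and meets $v$ interior vertices, and write $|J|=3v+2-\psi$. Let $J^+$ be $J$ together with the boundary. Its triangles are faces of $D$. Call the other bounded faces of $J^+$ \emph{gaps}. Each gap has boundary length at least four, and Euler's formula gives
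\[
\psi=\sum_{\text{gaps}}(\text{length}-3)+3\,(\text{number of components of }J^+-1).
\]
So the gaps have total length at most $4\psi$. This has two consequences. First, a set $J$ with a given $\psi$ can be specified inside $D$ in $k^{O(\psi+1)}$ ways. Second, given $J$, a copy $D$ is specified by the reduced pieces that fill the gaps, the positions of their sides, and $k-v$ further vertices. Lemma~\ref{lem:reduced} with $z=1/k$ then gives $q(J)\le(27n/4)^{-v}k^{O(\psi+1)}$. Therefore
\[
\Gamma\le\sum_{v,\psi}(27\lambda/4)^{-v}p^{\psi-2}k^{O(\psi+1)},
\]
where the sum is over the pairs $(v,\psi)$ that occur.

The terms with $\psi\ge3$ contribute $n^{-1/3+o(1)}$. If $\psi\le2$, then $J^+$ is connected and has at most two gaps, each bounded by a cycle of length at most five. One gadget has no vertex inside a gap, so $v\ge k_0$, and these terms contribute $n^{-\omega(1)}$. Thus $\Gamma\le n^{-1/4}$, and the union bound over boundaries completes the proof. \qed

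\section{Proof of Theorem~\ref{th:main}, part 2}\label{sc:zero}

In Subsection~\ref{sub:count} we count the diagrams that appear in $\G$. In Subsection~\ref{sub:witness} we attach a diagram to each suitable set of triangles and show that branching is expensive. In Subsection~\ref{sub:grow} we grow such sets gradually inside an activation process. Subsection~\ref{sub:ltg} combines these steps. Throughout, $\lambda=(1+\eps)4/27$ with $0<\eps\le0.01$ constant, so that $\lambda<0.15$. All $o(n)$ terms are uniform.

\subsection{Counting diagrams}\label{sub:count}

\begin{definition}[Diagram]
A \emph{diagram} $D$ consists of a set $B\subseteq[n]$ of at most $\sqrt n$ \emph{hubs}, a non-empty finite family of pieces, and a map from their vertices to $[n]$ that sends edges to edges of $K_n$. A vertex of a piece is a \emph{hub copy} if its image is a hub, and \emph{ordinary} otherwise. We require the following.
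\begin{enumerate}[label=\textbf{(D\arabic*)}]
\item\label{D1} The pieces can be ordered so that the outer root side of each piece has an image different from those of all other sides of this piece and of earlier pieces.
\item\label{D2} The neighbours of an ordinary interior vertex have distinct images.
\item\label{D3} Each ordinary interior vertex can \emph{waive} at most one of its edges to hub copies, so that every interior edge that is not waived has an image different from those of all other edges.
\end{enumerate}
The diagram is \emph{in} $\G$ if all edges are mapped to edges of $\G$. It is \emph{reduced} if all its pieces are.
\end{definition}

Let $u$ be the total number of interior vertices, and let $u_0$ count those that are neither hub copies nor adjacent to one. The images of the sides form a graph $\Sigma$, the \emph{skeleton}. Let $\kappa$ be its number of components, and let $\mu_e$ be the number of sides with image $e$. Put $\ell=\sum_e\mu_e$ and $d_x=\sum_{e\ni x}\mu_e$. Define
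\[
\omega(xy)=\ln\frac{\mu_{xy}}{p\sqrt{d_xd_y}},\qquad s(D)=\sum_{e\in\Sigma}(\mu_e-2)\,\omega(e)-\kappa\ln\frac n\ell .
\]
Note that $\omega(e)\le\ln(1/p)$. We call $s(D)$ the \emph{score}. Roughly speaking, diagrams of score $s$ appear with probability $e^{-s}$.

The \emph{frame} of $D$ records, for each piece, the list of rooted closed walks traced in $K_n$ by its boundary components, with the outer one first. The score depends only on the frame. Replacing a disc bounded by a $3$-cycle with a single face preserves \ref{D1}--\ref{D3}. So every diagram in $\G$ yields a reduced diagram in $\G$ with the same frame and no more interior vertices.

\begin{lemma}\label{lem:frames}
Fix $\ell\le n$, $F$ and $J$. Summing over the frames with $\ell$ sides, $F$ pieces and $J$ holes, and writing $m=|E(\Sigma)|-F$, we have
\[
\sum e^{s}\,p^{\ell-2|E(\Sigma)|}\,n^{-m}\le C^\ell\ell^J .
\]
\end{lemma}

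\begin{proof}
Call the images of the outer root sides \emph{new} edges, and the other $m$ edges of $\Sigma$ \emph{base} edges. By \ref{D1}, the ends of a new edge are joined by a walk of base edges and earlier new edges. So the base edges connect each component of $\Sigma$, and $m+\kappa\ge V$, where $V=|V(\Sigma)|$.

Choose $m$, $V$ and the vertex set. For each vertex choose $d_x$ and its numbers $a_x,b_x$ of base and new edges. This can be done in $C^\ell\binom nV$ ways. The number of base graphs is then at most
\[
(2m)^m\Big/\prod_xa_x!\ \le\ C^\ell\ell^m\prod_xd_x^{-a_x},
\]
where we used $d^a/a!\le e^d$.

Give each edge $e$ a set of $\mu_e$ numbered \emph{slots}, and assign the sides with image $e$ to them bijectively. A frame has $\prod_e\mu_e!$ such numberings. We encode a numbered frame by scanning a queue of slots, which initially holds the slots of the base edges in a fixed order.

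At each slot, record whether it is the last in the queue among the sides of its piece other than the outer root. If so, describe the walks of that piece, as follows. One walk starts from the current slot, and each other walk needs a starting slot, which has at most $\ell$ choices. A walk is continued through a vertex $x$ by choosing one of at most $d_x$ slots. No choice is needed at the two ends of the outer root side. Then append the slots of the new edge to the queue. By \ref{D1}, every piece is eventually described.

Lengths, directions, root positions, multiplicities and the recorded bits have $C^\ell$ possibilities in total. Exactly $d_x/2$ boundary vertices are mapped to $x$, so at most $d_x/2-b_x$ choices are made at $x$. Making these choices uniformly from lists padded to length $d_x$ reproduces any given outcome with probability at least $\prod_xd_x^{-(d_x/2-b_x)}$. So the number of numbered frames with the chosen vertex data is at most
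\[
C^\ell\ell^{m+J}\prod_xd_x^{\,d_x/2-a_x-b_x}.
\]
For each of these frames, the last product equals $\prod_{xy\in\Sigma}(d_xd_y)^{(\mu_{xy}-2)/2}$. Also $\mu!\ge e^{-\mu}\mu^{\mu-2}$. Hence, for fixed $m$ and $V$,
\[
\sum_{\text{frames}}\ \prod_{xy\in\Sigma}\Big(\frac{\mu_{xy}}{\sqrt{d_xd_y}}\Big)^{\mu_{xy}-2}\le C^\ell\binom nV\ell^{m+J}.
\]
The summand in the lemma is this product multiplied by $(\ell/n)^\kappa n^{-m}$. To conclude, note that $\binom nV(\ell/n)^{m+\kappa}\le\ell^V/V!\le e^\ell$.
\end{proof}

\begin{lemma}\label{lem:count}
There is an absolute constant $C_1\ge2$ such that, for every fixed $K\ge3$, the following hold \whp\ for the diagrams in $\G$ with $\ell\le n$ and $u\le Kn$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The sum of $\exp(s(D)-C_1\ell\ln K)$ over the reduced ones is at most $\exp(\eps Kn+o(n))$.
\item Each of them, reduced or not, satisfies $s(D)+u/20\le C_1(\ell+u_0)+o(n)$.
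\end{enumerate}
\end{lemma}

\begin{proof}
Fix $B$, a frame, pieces with matching boundaries, and the set of interior vertices that are to be hub copies. Let $a$ be the size of this set and $I$ the number of interior edges. We claim that the expected number of completions to a diagram in $\G$, counted on the event \ref{G1}, is at most
\begin{equation}\label{eq:maps}
(1+o(1))^u\,2^{6(\ell+a)}\,(|B|/n)^a\,n^up^{|E(\Sigma)|+I}.
\end{equation}

First choose the images of the hub copies. Next go through the ordinary interior vertices adjacent to $k\ge3$ hub copies. By \ref{D3}, at most one of these $k$ edges can repeat the image of a side or of an edge met earlier. If none does, the vertex has at most $n$ images and requires $k$ new edges of $\G$. Otherwise it has at most $2knp$ images, since degrees are at most $2np$, and requires $k-1$ new edges. So it contributes at most $(1+2k)np^k\le2^knp^k$. A simple planar bipartite graph has at most twice as many edges as vertices, so these values of $k$ sum to at most $6(\ell+a)$.

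The edges of $\Sigma$ that meet $B$ contribute a factor $p$ each. So do the interior edges that join a hub copy to another hub copy or to a boundary vertex. Now expose all pairs that meet $B$. By \ref{D2} and \ref{G1}, an ordinary interior vertex adjacent to $k\le2$ hub copies has at most $(1+o(1))np^k$ possible images. The remaining edges avoid $B$ and have distinct images, so they contribute $p$ each. This proves~\eqref{eq:maps}.

By~\eqref{eq:euler}, we have $|E(\Sigma)|+I=3u+(\ell-2|E(\Sigma)|)+3(m+J)$. Hence
\[
n^up^{|E(\Sigma)|+I}\le\lambda^up^{\ell-2|E(\Sigma)|}n^{-m-J}.
\]
Multiply~\eqref{eq:maps} by $e^s$ and sum over frames using Lemma~\ref{lem:frames}. There are $e^{o(n)}$ choices for $B,\ell,F,J$. What remains is to sum
\begin{equation}\label{eq:pieces}
e^{o(n)}\,C^\ell\,(\ell/n)^J\,\lambda^u\,(64n^{-1/2})^a
\end{equation}
over sequences of $F$ pieces and over the choices of hub copies.

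For (a), the choices of hub copies contribute $(1+64n^{-1/2})^u=e^{o(n)}$. Apply Lemma~\ref{lem:reduced} to each piece with $z=\ell/(Kn)$. We have $(\ell/n)^J\le K^\ell z^J$, $e^{Czu}\le e^{C\ell}$ and $\lambda^u\le(4/27)^ue^{\eps Kn}$. So the sum is at most $(CK)^\ell e^{\eps Kn+o(n)}$.

For (b), let $A$ consist of the boundary vertices, the interior hub copies and the $u_0$ vertices counted above. This set is dominating, and $\lambda e^{1/20}<1/6$. Multiply~\eqref{eq:pieces} by $\exp(u/20-C_1(\ell+u_0))$. For large $C_1$, Lemma~\ref{lem:dominated} bounds the sum by $e^{o(n)}$. Both statements now follow from Markov's inequality.
\end{proof}

\subsection{Branching is expensive}\label{sub:witness}

Let $L$ be a set of triangles of $\G$ and let $R\subseteq\G$. We identify graphs with their edge sets. Take disjoint copies of the triangles of $L$, and glue two of them along each edge outside $R$ that lies in exactly two. This gives a surface $S(L,R)$.

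\begin{definition}[Witness]
A triple $(L,R,B)$, where $B$ is a set of at most $\sqrt n$ vertices, is a \emph{witness} if:
\begin{enumerate}[label=\textbf{(W\arabic*)}]
\item\label{W1} every non-empty subset of $L$ has an edge that lies in exactly one of its triangles;
\item\label{W2} every edge that lies in exactly one triangle of $L$ belongs to $R$;
\item\label{W3} every component of $S(L,R)$ is orientable of genus zero;
\item\label{W4} every vertex outside $B$ lies in at most $n^{0.6}$ triangles of $L$.
\end{enumerate}
\end{definition}

Let $h\in B$ and $x\notin B$. A \emph{petal} at $hx$ is a boundary vertex of $S(L,R)$ with image $x$ whose two sides both have image $hx$. To \emph{close} the petal is to glue these two sides together. For each such edge $hx$, we do the following.
\begin{itemize}
\item If $hx\notin R$, and it is the only edge at $x$ that is the image of a side, close all petals at $hx$.
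\item Otherwise, close petals at $hx$ one at a time, until none is left or at most four sides have image $hx$.
\end{itemize}
Denote the result by $D(L,R,B)$.

\begin{lemma}\label{lem:witness}
If $(L,R,B)$ is a witness with $L\ne\emptyset$, then $D(L,R,B)$, suitably rooted, is a diagram in $\G$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mu_e\ge3$ for $e\in\Sigma\setminus R$, and $\Sigma$ contains every edge of $R$ that lies in a triangle of $L$;
\item if $h\in B$ and $x\notin B$, then $\mu_{hx}\le4\sum_{y\ne h}\mu_{xy}+4\cdot\mathbf 1_{hx\in R}$;
\item if every cycle of the complex $L\cup R$ is contractible in it, then $u_0\le n$.
\end{enumerate}
For arbitrary $L$ and $R$ and fixed $B$, adding a triangle to $L$ or an edge to $R$ changes $\ell$ by $O(1)$.
\end{lemma}

\begin{proof}
Closing a petal zips two consecutive sides, which preserves genus zero. Apply \ref{W1} to the triangles in any family of components. The edge it provides is the image of one side in the family and of no other. So every component has a boundary, and choosing the components in reverse order gives \ref{D1}. The edge made by closing a petal is waived by the vertex that has become interior. Every other interior edge is the only edge with its image. This gives \ref{D2} and \ref{D3}. It also shows that parallel edges are sides, and hence form a slit.

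Part (i) follows from \ref{W2} and the rule. For (ii), suppose first that no petal is left at $hx$. Then each side with image $hx$ meets, at its end with image $x$, a side with another image, so $\mu_{hx}\le\sum_{y\ne h}\mu_{xy}$. Otherwise $\mu_{hx}\le4$, and either $hx\in R$ or $\Sigma$ has another edge at $x$.

For (iii), consider a vertex counted by $u_0$, with image $x$. Its faces form a cycle that is a whole component of the link of $x$ in $L\cup R$. Detach all these cycles, giving each its own centre. Every piece has a boundary vertex, so the new complex has at most $n$ components. Up to homotopy, $L\cup R$ is obtained from it by attaching $u_0$ arcs. These arcs create no first homology, so $u_0\le n$.

For the last assertion, let $hx$ carry $k$ sides and $\pi$ petals in $S(L,R)$. The rule leaves between $k-2\pi$ and $k-2\pi+4$ sides. A new triangle or edge changes $k$, $\pi$ and the applicable case at only $O(1)$ edges, and changes $k$ and $\pi$ by $O(1)$.
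\end{proof}

Define the \emph{cost} of a graph $R$ and the \emph{weight} of a diagram by
\[
\cost(R)=\sum_{xy\in R}\Big(2+\ln_+\frac1{p\sqrt{\deg_R(x)\deg_R(y)}}\Big),\qquad w=\sum_{e\in\Sigma}\mu_e\,\omega(e)_+ .
\]
Then $\cost(R)\ge2|R|$. Adding an edge raises the cost by at most $\ln n$, and deleting one raises it by at most $1$.

\begin{lemma}\label{lem:score}
For every $\Lambda\ge1$ there is $\alpha\in(0,0.1)$, not depending on $\eps$, such that the following holds under \ref{G1} and \ref{G2}. If the diagram $D$ of a witness $(L,R,B)$ has $\ell\le\alpha n$, then
\[
\ell\le\frac{10w}{\Lambda}+10|R|\qquad\text{and}\qquad s(D)\ge\frac w4-\frac43\cost(R)-\ell-o(n).
\]
\end{lemma}

\begin{proof}
Testing the adjacency matrix of a subgraph $S\subseteq\Sigma$ against the vector $(\sqrt{d_x})$ gives
\begin{equation}\label{eq:norm}
\sum_{e\in S}\mu_ee^{-\omega(e)}=p\sum_{xy\in S}\sqrt{d_xd_y}\le\frac{p\|S\|}{2}\sum_{x\in V(S)}d_x\le p\|S\|\,\ell .
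\end{equation}
Let $B'$ be the set of vertices of degree greater than $\sqrt\alpha\,np$ in $\Sigma$. Then $|B'|\le2\sqrt\alpha/p$, and $B'\subseteq B$ by \ref{W4}. Let $S_1$ consist of the edges $hx\in\Sigma$ such that $x\notin B$ and $h$ is the only $\Sigma$-neighbour of $x$ in $B'$. Let $S_0=\Sigma\setminus S_1$.

The graph $S_1$ is a star forest, so $p\|S_1\|\le p\sqrt{2np}<0.6$. In $S_0$, a vertex of $B'$ has degree at most $|B|+2np^2|B'|\le5\sqrt\alpha\,np$. By Lemma~\ref{lem:spectral}, we can choose $\alpha$ so that $p\|S_0\|\le e^{-\Lambda}/100$.

Let $\ell_i=\sum_{e\in S_i}\mu_e$. Summing Lemma~\ref{lem:witness}(ii) over $S_1$ gives $\ell_1\le8\ell_0+4|R|$, so $\ell_0\ge(\ell-4|R|)/9$. By~\eqref{eq:norm}, the edges of $S_0$ with $\omega(e)<\Lambda$ carry at most $\ell/100$ sides. Hence $w\ge\Lambda(\ell/10-|R|)$, which is the first inequality.

We turn to the score. As $p\|\Sigma\|\le1$, inequality~\eqref{eq:norm} gives $\sum_e\mu_e(-\omega(e))_+\le\ell$. We have $\mu-2\ge\mu/3$ for $\mu\ge3$, and $\mu-2\ge\mu/3-4/3$ for $\mu\in\{1,2\}$. Therefore
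\[
\sum_e(\mu_e-2)\omega(e)\ge\frac w3-\ell-\frac43\sum_{e:\,\mu_e\le2}\omega(e)_+ .
\]
The edges in the last sum belong to $R'=R\cap\Sigma$, and $d_x\ge\deg_{R'}(x)$. Also
\[
\frac12\sum_x\deg_{R'}(x)\ln\frac{\deg_R(x)}{\deg_{R'}(x)}\le\frac{|R|}{e},
\]
and $\ln2+1/e<2$. So the last sum is at most $\cost(R)$.

It remains to bound $\kappa\ln(n/\ell)$. This is $o(n)$ if $\ell\le n^{0.99}$, and at most $0.01\kappa\ln n$ otherwise. A component of $\Sigma$ with at most $n^{0.1}$ vertices has norm at most $n^{0.1}$. By~\eqref{eq:norm}, it contains an edge with $\omega(e)\ge0.2\ln n$. Thus $\kappa\le n^{0.9}+5w/\ln n$, and $\kappa\ln(n/\ell)\le w/20+o(n)$.
\end{proof}

\subsection{Growing a witness}\label{sub:grow}

Fix an activation process $H_0\subset H_1\subset\cdots$ in $\G$, where $H_0$ is a spanning tree. At step $t$, the edge $e_t$ is added by means of a triangle $\Delta_t$. Let $X_t$ be the complex formed by $H_t$ and $\Delta_1,\dots,\Delta_t$. It collapses onto $H_0$, so it is simply connected.

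In any non-empty set of these triangles, the edge activated by the last one lies in no other. So every such set satisfies \ref{W1}, and is determined by its boundary modulo $2$.

\begin{lemma}\label{lem:chord}
Every closed walk of length $k\ge100\sqrt n$ in $H_t$ can be split into two closed walks of length at most $0.77k$ by a path in $H_t$ of length at most $\sqrt n$.
\end{lemma}

\begin{proof}
Cut the walk into consecutive arcs $A_1,\dots,A_4$, each of length at least $\lfloor k/4\rfloor$. Let $m=\min\{\dist(A_1,A_3),\dist(A_2,A_4)\}$, with distances taken in $H_t$. It suffices to show that $m\le\sqrt n$, so assume $m\ge1$.

Send each vertex $x$ to the point with coordinates $\min\{\dist(x,A_i),m\}$, $i=1,2$, and extend linearly to $X_t$. The four arcs go to the four sides of the square $[0,m]^2$. Since the walk is contractible, the map is onto. Each simplex is mapped into a unit lattice square, so every lattice point is the image of a vertex. Hence $(m+1)^2\le n$.
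\end{proof}

\begin{lemma}\label{lem:grow}
Let $K\ge3$ be fixed and let $R\subseteq H_t$. There is an increasing sequence of pairs
\[
(\emptyset,R)=(L_0,R_0),\ (L_1,R_1),\ \dots,\ (L_k,R_k),
\]
with $L_i\subseteq\{\Delta_1,\dots,\Delta_t\}$ and $R_i\subseteq H_t$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item each pair satisfies \ref{W1}--\ref{W3};
\item each step adds at most $9n^{3/4}$ triangles, and each component of $S(L_i,R_i)$ has at most that many;
\item $|R_k\setminus R|\le n^{0.8}$ and $|L_k|\le Kn$;
\item either $|L_k|\ge Kn/2$, or every cycle of $L_k\cup R_k$ is contractible in this complex.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=n^{3/4}$, and suppose that $(L_i,R_i)$ does not yet satisfy (iv). For a closed walk $\gamma$ in $H_t$, let $\area(\gamma)$ be the least number of triangles of $X_t$ that must be added to $H_t\cup L_i$ to make $\gamma$ contractible. When a walk is split in two, its area is at most the sum of the two areas.

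Take a cycle that is not contractible in $L_i\cup R_i$. Its area is positive, since adding edges does not kill loops. If the area is at most $M$, let $\gamma$ be this cycle. Otherwise, we find a closed walk $\gamma$ with area in $[M/2,9M]$ that has at most $n^{0.51}$ edges outside $L_i\cup R_i$.

To do so, split the cycle repeatedly by Lemma~\ref{lem:chord}, always keeping the part of larger area. If the area ever drops to at most $M$, we are done. If not, after $O(\ln n)$ splits we have a walk of area greater than $M$ that is \emph{short}, meaning of length at most $100\sqrt n$. Let $r$ be least such that $H_r$ contains a short walk of area greater than $M$, and let $\gamma$ be such a walk. Then $r\ge1$, since $H_0$ is a tree. Replace each occurrence of $e_r$ in $\gamma$ by the other two edges of $\Delta_r$. Three rounds of Lemma~\ref{lem:chord} in $H_{r-1}$ split the new walk into at most eight short ones. Hence $\area(\gamma)\le8M+1$.

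In either case, let $N$ be a smallest set of triangles that makes $\gamma$ contractible, and put $L_{i+1}=L_i\cup N$. Obtain $R_{i+1}$ by adding the edges of $\gamma$ that lie outside $L_i\cup R_i$. Only $O(n^{1/4})$ steps enlarge $R_i$, which gives (iii). Property \ref{W2} is preserved: a free edge outside $R_{i+1}$ would allow us to collapse a triangle of $N$, contrary to minimality.

An edge of $L_i$ outside $R_i$ already lies in two triangles of $L_i$. So no new triangle is glued to an old one, and the old components can only be cut further. This gives (ii), and preserves \ref{W3} for the old components.

Suppose that a new component violates \ref{W3}. Then its interior contains a M\"obius band or a one-holed torus that avoids the vertices. This subsurface is disjoint from $\gamma$. Let $Y=H_t\cup L_{i+1}$, and let $Y'$ be $Y$ with the interior of the subsurface removed. By van Kampen's theorem, $\pi_1(Y)$ arises from $\pi_1(Y')$ by adjoining a solution of $c^2=g$ or of $[a,b]=g$, for some $g\in\pi_1(Y')$. Whatever the order of $g$, there are groups containing a square and a commutator of that order. Amalgamating with such a group shows that $\pi_1(Y')\to\pi_1(Y)$ is injective. So $\gamma$ is contractible in $Y'$, which misses an interior point of a triangle of $N$. That triangle can be dropped from $N$, a contradiction.
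\end{proof}

\subsection{From local to global}\label{sub:ltg}

We now fix the constants. Let $C_0=100C_1$. Choose $K$ so large that
\[
K\ge1000\,C_0\Lambda,\qquad\text{where }\Lambda=80(C_1\ln K+1).
\]
Take $\alpha$ from Lemma~\ref{lem:score}, and put
\[
\delta=\frac{\alpha}{30},\qquad \eps=\frac{\delta}{10K},\qquad \lambda_0=\lambda=(1+\eps)\frac4{27}.
\]
Assume that $\G$ satisfies \ref{G1}, \ref{G2} and the conclusions of Lemma~\ref{lem:count}. The rest of the argument is deterministic. The two inequalities of Lemma~\ref{lem:score} show that a witness with $\ell\le\alpha n$ satisfies
\begin{equation}\label{eq:key}
s(D)-C_1\ell\ln K\ge\frac w8-\frac43\cost(R)-\frac{\Lambda}{8}|R|-o(n).
\end{equation}

\begin{proposition}[From local to global]\label{prop:ltg}
Fix an activation process from a spanning tree of $\G$. For every $t$ and every $R\subseteq H_t$ with $\cost(R)\le\delta n$, there is a witness $(L,R^+,B)$ such that
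\[
L\subseteq\{\Delta_1,\dots,\Delta_t\},\quad R\subseteq R^+,\quad |R^+\setminus R|\le n^{0.8},\quad |L|\le C_0n,\quad \ell\le\alpha n,
\]
and every cycle of $R$ is contractible in $L\cup R^+$.
\end{proposition}

\begin{proof}
We use induction on $t$. For $t=0$ take $L=\emptyset$. For $t\ge1$, the induction hypothesis has the following consequence.
\begin{itemize}
\item[$(*)$] Let $Q\subseteq H_t$ have $\cost(Q)\le\delta n/2$. Then there is a set of at most $C_0n+1$ triangles that contains every subset of $\{\Delta_1,\dots,\Delta_t\}$ whose boundary modulo $2$ lies in $Q$.
\end{itemize}
Indeed, replace $e_t$ in $Q$, if present, by the other two edges of $\Delta_t$. The cost stays below $\delta n$. Apply the hypothesis and add $\Delta_t$. Every element of the cycle space of $Q$ is then a boundary in the resulting set, and a set of triangles is determined by its boundary.

Apply Lemma~\ref{lem:grow} to $R$. Let $B$ consist of the vertices that lie in more than $n^{0.6}$ triangles of $L_k$. Then $|B|\le3Kn^{0.4}$, and each $(L_i,R_i,B)$ is a witness with $\cost(R_i)\le\delta n+o(n)$.

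\paragraph{The branching stays small.}
Suppose that the $i$-th witness has $\ell\le\alpha n$. Apply Lemma~\ref{lem:count}(a) to a reduced diagram with the same frame. Together with~\eqref{eq:key}, this gives
\[
\frac w8\le\frac43\delta n+\frac{\Lambda}{16}\delta n+\frac{\delta n}{10}+o(n).
\]
Since $\Lambda\ge80$, this and the first inequality of Lemma~\ref{lem:score} yield
\begin{equation}\label{eq:small}
w\le0.7\Lambda\delta n,\qquad \ell\le13\delta n<\alpha n/2 .
\end{equation}
Initially $\ell=0$, and each step changes $\ell$ by $o(n)$, by Lemma~\ref{lem:witness}. So~\eqref{eq:small} holds at every step.

\paragraph{The growth stops.}
In the last diagram, give each side with image $e$ the mass $2+\omega(e)_+$. The total mass is $w+2\ell\le2\Lambda\delta n$, and each piece has mass $o(n)$. We can therefore divide the pieces into $\lceil400\Lambda\rceil$ groups, each of mass at most $\delta n/100$.

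Let $Q$ be the graph formed by the images of the sides in one group, so $|Q|\le\delta n/100$. Compare the definitions of $\cost$ and $\omega$, and use $\mu_e\ge1$, $d_x\ge\deg_Q(x)$ and Jensen's inequality. We get
\[
\cost(Q)\le\frac{\delta n}{100}+\frac12\sum_x\deg_Q(x)\ln\frac{d_x}{\deg_Q(x)}\le\frac{\delta n}{100}+|Q|\ln\frac{\ell}{|Q|}\le\frac{\delta n}{100}+\sqrt{|Q|\,\ell}<\frac{\delta n}{2}.
\]
The triangles of the group have their boundary modulo $2$ in $Q$. By $(*)$ there are at most $C_0n+1$ of them. Hence
\[
|L_k|\le\lceil400\Lambda\rceil(C_0n+1)<Kn/2 .
\]
By Lemma~\ref{lem:grow}(iv), every cycle of $L_k\cup R_k$ is contractible in this complex.

\paragraph{Each vertex is used once.}
Lemma~\ref{lem:witness}(iii) now gives $u_0\le n$. By Lemma~\ref{lem:count}(b) and Lemma~\ref{lem:score},
\[
\frac u{20}\le C_1(\ell+n)+\frac43\cost(R_k)+\ell+o(n)\le2C_1n .
\]
By~\eqref{eq:euler}, $|L_k|\le2u+2\ell\le C_0n$. So $(L_k,R_k,B)$ is the required witness.
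\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, part 2]
By Lemma~\ref{lem:monotone}, it suffices to treat $np^3=\lambda_0$. Suppose that a tree activates $\G$, so that $H_t=\G$ for some $t$. Let $r=\lfloor\delta n/(3\ln n)\rfloor$, and let $\mathcal R$ be the family of unions of $r$ vertex-disjoint $6$-cycles in $\G$.

By \ref{G1}, the graph $\G$ has $\Theta(n^4)$ cycles of length six, and each vertex lies in $O(n^3)$ of them. Choosing the cycles greedily gives
\[
|\mathcal R|\ge\frac{(\Omega(n^4))^r}{r!}=e^{\delta n-o(n)} .
\]
Each $R\in\mathcal R$ has $\cost(R)=(2/3+o(1))\delta n$ and $|R|=o(n)$. So Proposition~\ref{prop:ltg} provides a witness for it. Every edge of $R$ lies in a triangle of the witness, and hence in its skeleton. Take a reduced diagram with the same frame. By~\eqref{eq:key}, it satisfies
\[
s(D)-C_1\ell\ln K\ge-\tfrac89\delta n-o(n).
\]
A skeleton with at most $n$ edges contains at most $\binom n{6r}=e^{o(n)}$ members of $\mathcal R$. So the sum in Lemma~\ref{lem:count}(a) is at least $e^{\delta n/9-o(n)}$. That lemma bounds it by $e^{\delta n/10+o(n)}$, a contradiction.
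\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first statement combines Theorem~\ref{th:main} and Proposition~\ref{prop:sc}. For the second, fix $\lambda_1\in(4/27,\lambda_0)$ and use the coupling of Lemma~\ref{lem:monotone}. W.h.p.\ the complex is simply connected when $nq^3=\lambda_1$, and no $\G_q$ with $nq^3\le\lambda_0$ has an activating tree. The numbers of edges at these two moments are concentrated, so any $\eta<(\lambda_0/\lambda_1)^{1/3}-1$ will do.
\end{proof}

\section{Concluding remarks}\label{sc:end}

\subsection{The threshold constant}

Theorem~\ref{th:main} confines the transition to $\lambda_0\le np^3\le1/2+o(1)$. We do not know whether there is a single critical value of $np^3$, and we have no reason to believe that $1/2$ is optimal. Heuristically, a tree can spend some vertices on the interiors of discs in order to activate edges of its choice, and can spend others on large stars. The critical value should reflect the best balance between these two uses.

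\subsection{Remaining questions}

How large is $\wsat(\G,K_3)-(n-1)$ in the range of Corollary~\ref{cor}? We expect it to be linear in $n$. Our argument does not show this, because Lemma~\ref{lem:chord} and the final count both use that the process starts from a tree.

It is also natural to ask for the analogue of Corollary~\ref{cor} in the Linial--Meshulam complex, with $27/256$ in place of $4/27$. We expect the present method to apply there. A finer question is whether some tree activates that complex below the threshold $np^2=1/4$ found for stars in~\cite{KPS}.

\end{document}
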